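\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{colonequals}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newenvironment{enumalph}
{\begin{enumerate}\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}}
{\end{enumerate}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\textup{m}}}
\newcommand{\Qbar}{\Q^{\textup{al}}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Curves of every genus over~$\Q$ with everywhere potentially good reduction}
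\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coarse moduli scheme~$M_g$ of smooth curves has infinitely many integral points for every~$g \geq 2$. For~$g \geq 3$, infinitely many of them come from curves over~$\Q$ that have no nontrivial automorphisms and whose Jacobians have geometric endomorphism ring~$\Z$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Answering a question of Shafarevich, Abrashkin \cite{Abrashkin} and Fontaine \cite{Fontaine} showed that a curve of positive genus over~$\Q$ always has a prime of bad reduction. In other words, the moduli \emph{stack} of smooth curves of genus~$g \geq 2$ has no point over~$\Z$. For the coarse moduli \emph{scheme}~$M_g$ the question is different: a curve over~$\Q$ defines a point of~$M_g(\Z)$ precisely when its reduction is \emph{potentially} good at every prime. In genus one the condition says that the~$j$-invariant is an integer, so there are infinitely many examples. In higher genus it says that a curve with everywhere good reduction, over some number field, has rational moduli. Does such a curve exist in every genus, and are there infinitely many?

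Rumely's local--global principle \cite{Rumely} supplies curves of every genus with everywhere good reduction, but over number fields that one does not control. Over~$\Q$, the classical examples are isolated curves with complex multiplication, such as~$y^\ell=x^p+1$ for distinct primes~$\ell$ and~$p$, or the Fermat quotients studied by Coleman--McCallum \cite{CM}; their genera are tied to prime numbers. In genus two, the question can be phrased using Igusa's invariants \cite{Igusa}, and D\k{a}browski--Sadek \cite{DS} found infinitely many curves with everywhere good reduction over quadratic fields. Extra structure makes examples scarce: see Habegger--Pazuki \cite{HP} for genus two curves with complex multiplication, and Box--Le Fourn \cite{BLF} for those with rational Weierstrass points. For arbitrary~$g$, we know of no earlier proof even that~$M_g(\Z)$ is nonempty. We answer both questions affirmatively.

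\begin{thm} \label{thm:main}
Let~$g \geq 2$ and let~$S$ be a finite, possibly empty, set of primes.
\begin{enumalph}
\item There is a morphism~$\Aff^1_\Z \to M_g$ whose restriction to~$\Aff^1_\Q$ is nonconstant. In particular,~$M_g(\Z)$ is infinite.
\item If~$A,B \in \Z$ satisfy
\[ \tfrac14(2g+2)^{2g+2}A+(2g+1)^{2g+1}B=1, \]
then the curve~$y^2=Ax^{2g+2}-4B(x+1)$ has genus~$g$ and has potentially good reduction at every prime.
\item There are infinitely many hyperelliptic curves~$Y$ of genus~$g$ over~$\Q$, pairwise nonisomorphic over~$\Qbar$, such that~$Y$ has potentially good reduction at~$p$ if and only if~$p \notin S$, and such that~$\End(\Jac(Y)_{\Qbar})=\Z$.
\item If~$g \geq 3$, then \textup{(c)} also holds with trigonal curves in place of hyperelliptic ones, and these curves satisfy~$\Aut(Y_{\Qbar})=\{1\}$.
\end{enumalph}
\end{thm}

For example, the genus two curve and the plane quartic
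\begin{equation} \label{eqn:examples}
y^2=371x^6+5539x+5539, \qquad 276011(x^3y+xz^3+z^4)+4809046\,y^3z=0
\end{equation}
have potentially good reduction everywhere. Faltings \cite{Faltings} proved that only finitely many curves of genus~$g \geq 2$ over a number field have good reduction outside a given finite set of primes. Theorem \ref{thm:main} shows that the analogue for potentially good reduction fails in every genus, already for~$\Q$ and the empty set, and that twisting is not the reason.

The construction is elementary. We write down a one-parameter family of curves cut out by four monomials. It has three special fibers. One of them is nodal, while the other two become smooth after cyclic base changes, of degrees~$r$ and~$s$. The coarse moduli scheme does not see these base changes, so removing the nodal fiber leaves an affine line mapping to~$M_g$. When~$r$ and~$s$ are coprime, every prime is tame for one of the two smooth special fibers, and the line extends over all of~$\Z$.

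Several ingredients are well known. The discriminant that we use is the discriminant of a circuit, due to Gelfand--Kapranov--Zelevinsky \cite[Chapter 9]{GKZ}, and such families are basic examples of hypergeometric motives \cite{RRV}. The role of special fibers with finite monodromy is the one they have in the work of Darmon--Granville \cite{DG}. Controlling ramification by imposing coprimality on the coefficients of a trinomial goes back to Uchida \cite{Uchida} and Yamamoto \cite{Yamamoto}. Our monodromy computation is a variant of the irreducibility criterion of Beukers--Heckman \cite{BH}.

\subsection*{Contents}
Section \ref{sec:family} introduces the family and gives a criterion for smoothness in all characteristics. Section \ref{sec:line} descends its moduli map to an affine line and gives equations over~$\Q$. In Section \ref{sec:monodromy} we determine the endomorphisms of most Jacobians in the family. In Section \ref{sec:verify} we choose the parameters and prove Theorem \ref{thm:main}.

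\section{Constructing the family} \label{sec:family}

We begin with a family of curves on a toric surface, depending on two coefficients~$\alpha$ and~$\beta$. What matters is that the curve stays smooth when either coefficient vanishes.

\subsection*{Conventions}
We write~$\Qbar$ for an algebraic closure of~$\Q$. Let~$\Mbar_g$ be the coarse moduli scheme of stable curves of genus~$g \geq 2$. It is projective over~$\Z$ and contains~$M_g$ as an open subscheme \cite{DM,Knudsen}. By the stable reduction theorem, a smooth projective curve~$Y$ of genus~$g$ over~$\Q_p$ has potentially good reduction if and only if its moduli point~$[Y]$ lies in~$M_g(\Z_p)$. The set~$M_g(\Z_p)$ is open and closed in~$\Mbar_g(\Q_p)=\Mbar_g(\Z_p)$, since it is the inverse image of~$M_g(\F_p)$ under reduction.

\subsection*{Setup}
Fix positive integers~$k,m,n$ with~$m>n$ and~$\gcd(m,n)=1$, and put
\[ r \colonequals m(kn+1), \qquad s \colonequals n(km+1), \qquad e \colonequals \gcd(r,s). \]
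Since~$r-s=m-n$ is prime to~$m$, we have~$e=\gcd(kn+1,m-n)$. Consider the polynomial
\begin{equation} \label{eqn:f}
f=f_{\alpha,\beta} \colonequals \alpha+\beta x+y^m+x^{kn+1}y^n.
\end{equation}
Its four exponent vectors satisfy
\begin{equation} \label{eqn:circuit}
s\,(0,0)+m\,(kn+1,n)=r\,(1,0)+n\,(0,m), \qquad s+m=r+n,
\end{equation}
so they are the vertices of a convex quadrilateral~$P$. The area of~$P$ is~$(r+n)/2$, and its edges have lattice lengths~$1,n,e,m$. By Pick's formula, the number of interior lattice points of~$P$ is
\begin{equation} \label{eqn:genus}
g \colonequals (kmn+1-e)/2.
\end{equation}
We assume that~$g \geq 2$.

Let~$T$ be the projective toric surface over~$\Z$ attached to~$P$. The polynomial~$f$ is a section of the corresponding ample line bundle, and it is nonzero on every fiber of~$T \times \Spec \Z[\alpha,\beta]$ over~$\Z[\alpha,\beta]$. Its zero scheme~$X$ is therefore flat and projective over~$\Z[\alpha,\beta]$. We denote the fibers by~$X_{\alpha,\beta}$. Finally, let
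\begin{equation} \label{eqn:Delta}
\Delta \colonequals c\,\alpha^s+d\,\beta^r, \qquad \text{where} \quad c \colonequals \frac{r^r}{m^m}, \quad d \colonequals (-1)^{s+m+1}\frac{s^s}{n^n}.
\end{equation}
As~$m$ is a proper divisor of~$r$, the number~$c$ is an integer with the same prime divisors as~$r$. Likewise~$d$ is an integer with the same prime divisors as~$s$.

\subsection*{Smoothness}

\begin{proposition} \label{prop:smooth}
Let~$F$ be an algebraically closed field in which~$e \neq 0$, and let~$\alpha,\beta \in F$.
\begin{enumalph}
\item If~$\Delta(\alpha,\beta) \neq 0$, then~$X_{\alpha,\beta}$ is smooth.
\item If~$F=\C$ and~$\alpha\beta \neq 0$, then~$X_{\alpha,\beta}$ has at most one singular point, and any singular point is an ordinary node.
\end{enumalph}
\end{proposition}

\begin{proof}
We first examine the boundary of~$T$. The coefficients of~$f$ at the vertices~$(0,m)$ and~$(kn+1,n)$ equal~$1$, so the curve misses the two corresponding fixed points of the torus. Along the orbit attached to the edge joining these vertices, the function
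\begin{equation} \label{eqn:v}
v \colonequals x^{(kn+1)/e}y^{-(m-n)/e}
\end{equation}
is a coordinate, and the local equation~$f/y^m$ restricts to~$1+v^e$. As~$e \neq 0$ in~$F$, the curve is smooth at its points on this orbit.

The rest of the boundary lies in the two charts attached to the vertices~$(0,0)$ and~$(1,0)$. The first is the affine plane with coordinates~$x,y$ and local equation~$f$. At a point with~$xy=0$ we have
\[ f=\alpha+y^m, \qquad \partial f/\partial x=\beta, \qquad y\,\partial f/\partial y=my^m. \]
A singularity at such a point thus forces~$\beta=m\alpha=0$. The second chart is the affine plane with coordinates~$x' \colonequals 1/x$ and~$y' \colonequals x^ky$, and with local equation
\[ f/x=\beta+\alpha x'+y'^{\,n}+x'^{\,km+1}y'^{\,m}. \]
By the same computation, a singularity with~$x'y'=0$ forces~$\alpha=n\beta=0$. Every prime dividing~$m$ divides~$c$, and every prime dividing~$n$ divides~$d$. So in both cases~$\Delta=0$ and~$\alpha\beta=0$, and under the hypothesis of either (a) or (b) there is no singularity on the boundary.

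Now let~$(x,y)$ be a singular point in the torus, and let~$w_0,w_1,w_2,w_3$ be the values at this point of the four terms in \eqref{eqn:f}, in order. The vanishing of~$f$, of~$x\,\partial f/\partial x$ and of~$y\,\partial f/\partial y$ reads
\[ w_0+w_1+w_2+w_3=0, \qquad w_1+(kn+1)w_3=0, \qquad mw_2+nw_3=0. \]
Since~$w_2w_3 \neq 0$ and~$\gcd(m,n)=1$, the last equation shows that~$mn \neq 0$ in~$F$. Solving, we get
\begin{equation} \label{eqn:w}
(w_0,w_1,w_2,w_3)=w\cdot(-s,r,n,-m) \qquad \text{for some } w \in F^\times.
\end{equation}
By \eqref{eqn:circuit} we have~$\alpha^s w_1^r w_2^n=\beta^r w_0^s w_3^m$. Substituting \eqref{eqn:w} and dividing by~$m^mn^nw^{r+n}$ gives~$\Delta=0$. This proves (a).

In the situation of (b), equation \eqref{eqn:w} gives~$w=-\alpha/s$. It then determines~$x$,~$y^m$ and~$y^n$, and hence also~$y$. The Hessian matrix of~$f$ at this point, in the coordinates~$\log x$ and~$\log y$, is
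\[ w\begin{pmatrix} -rkn & -rn \\ -rn & mn(m-n) \end{pmatrix}. \]
Its determinant is~$-w^2mnrs \neq 0$, so the point is an ordinary node.
\end{proof}

Let
\[ W \colonequals \Spec \Z[1/e][\alpha,\beta,1/\Delta]. \]
By Proposition \ref{prop:smooth}(a), the family~$X$ is smooth and projective over the connected scheme~$W$. A complex fiber with~$\alpha\beta \neq 0$ is nondegenerate with Newton polygon~$P$, so it is connected and its genus is the number of interior lattice points of~$P$ \cite{Khovanskii}. Hence all geometric fibers of~$X$ over~$W$ are connected of genus~$g$, and we obtain a morphism~$W \to M_g$.

\section{Descending to the affine line} \label{sec:line}

The morphism~$W \to M_g$ is invariant under a group of rescalings. In this section we compute the quotient, and we represent its rational points by curves over~$\Q$.

\subsection*{The quotient}
Let~$G \subset \Gm^2$ be the diagonalizable group scheme of pairs~$(\lambda,\mu)$ such that~$\lambda^{kn+1}\mu^n=\mu^m$. For such a pair,
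\[ f_{\alpha,\beta}(\lambda x,\mu y)=\mu^m f_{\alpha\mu^{-m},\,\beta\lambda\mu^{-m}}(x,y). \]
Thus~$G$ acts compatibly on~$X$ and on~$\Spec\Z[\alpha,\beta]$. A Laurent monomial~$\alpha^a\beta^b$ is invariant if and only if
\[ (b,\,-m(a+b))=h\,(kn+1,\,n-m) \]
for some~$h \in \Z$. This forces~$m \mid h$, and it follows that the invariant Laurent monomials are exactly the powers of
\[ u \colonequals \alpha^s/\beta^r. \]
In particular~$\alpha^s$,~$\beta^r$ and~$\Delta$ transform by the same character, so~$G$ acts on~$W$. The coordinate ring of~$W$ is spanned by the eigenvectors~$\alpha^a\beta^b/\Delta^l$ with~$a,b,l \geq 0$, and the invariant ones are the monomials in~$A \colonequals \alpha^s/\Delta$ and~$B \colonequals \beta^r/\Delta$. The spectrum of the ring of invariants is therefore
\[ L \colonequals \Spec \Z[1/e][A,B]/(cA+dB-1). \]

\begin{proposition} \label{prop:line}
We have~$L \simeq \Aff^1_{\Z[1/e]}$, and the morphism~$W \to M_g$ factors through a morphism~$\theta \colon L \to M_g$.
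\end{proposition}

\begin{proof}
A prime dividing both~$c$ and~$d$ divides~$\gcd(r,s)=e$. So there are~$A_0,B_0 \in \Z[1/e]$ with~$cA_0+dB_0=1$, and
\begin{equation} \label{eqn:t}
t \mapsto (A,B)=(A_0+dt,\;B_0-ct)
\end{equation}
is an isomorphism~$\Aff^1_{\Z[1/e]} \to L$. The morphism~$W \to M_g$ is~$G$-invariant because the family~$X$ is~$G$-equivariant. For a linearly reductive group scheme acting on a noetherian affine scheme, every invariant morphism to a scheme factors through the spectrum of the ring of invariants \cite[Theorems 4.16 and 13.2]{Alper}. This applies to~$G$, which is diagonalizable.
\end{proof}

We use \eqref{eqn:t} to identify~$L$ with the affine line. Over~$\Q$, the function~$u=A/B$ is a fractional linear function of~$t$, and the missing point~$t=\infty$ is
\[ u_0 \colonequals -d/c. \]

\subsection*{Equations over the rationals}
Choose~$i,j \in \Z$ with~$im-jn=1$. For~$u \neq 0,\infty$, let~$Y_u \subset T$ be the curve defined by
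\begin{equation} \label{eqn:Yu}
1+x+u^jy^m+u^ix^{kn+1}y^n=0.
\end{equation}
If a polynomial with these four monomials has nonzero coefficients~$c_0,c_1,c_2,c_3$, then by \eqref{eqn:circuit} the quantity~$c_0^sc_3^m/(c_1^rc_2^n)$ does not change when we rescale~$x$,~$y$, or the polynomial. For \eqref{eqn:Yu}, this quantity is~$u$. Over an algebraically closed field, we can rescale so that~$c_2=c_3=1$. Hence~$Y_u$ is geometrically isomorphic to a curve~$X_{\alpha,\beta}$ with~$\alpha\beta \neq 0$ and~$\alpha^s/\beta^r=u$.

It follows that the curves~$Y_u$ form a smooth projective family of genus~$g$ over
\[ U \colonequals \PP^1_\Q \smallsetminus \{0,u_0,\infty\}, \]
whose moduli map is the restriction of~$\theta$.

\section{Computing the monodromy} \label{sec:monodromy}

We next study the family~$Y_u$ over~$\C$. This will show that~$\theta$ is nonconstant and that most specializations have no extra endomorphisms.

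\subsection*{The three special fibers}
Let~$H$ be the first rational cohomology group of a fiber over~$U(\C)$, with its intersection pairing~$\langle\ ,\ \rangle$. The monodromy group~$\Gamma$ acting on~$H$ is generated by local monodromies~$\gamma_0,\tau,\gamma_\infty$ around~$0,u_0,\infty$, with~$\gamma_0\tau\gamma_\infty=1$. By Proposition \ref{prop:smooth}(b) and the Picard--Lefschetz formula,
\begin{equation} \label{eqn:PL}
\tau(h)=h+\kappa\langle h,\delta\rangle\delta \qquad (h \in H)
\end{equation}
for some nonzero integer~$\kappa$ and some~$\delta \in H$. We will see shortly that~$\delta \neq 0$.

\begin{proposition} \label{prop:local}
We have~$\gamma_0^s=\gamma_\infty^r=1$, and~$\gamma_\infty^e$ fixes no nonzero vector of~$H$.
\end{proposition}

\begin{proof}
Put~$u=\alpha^s$ in \eqref{eqn:Yu}, substitute~$(\alpha^{-1}x,\alpha^{-i-knj}y)$ for~$(x,y)$, and multiply by~$\alpha$. The result is~$f_{\alpha,1}$. Since~$\Delta(0,1) \neq 0$, this family is smooth across~$\alpha=0$, so~$\gamma_0^s=1$.

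Similarly, put~$u=\beta^{-r}$ and substitute~$(\beta x,\beta^{j(kn+1)}y)$ for~$(x,y)$. The result is~$f_{1,\beta}$, which defines a family that is smooth across~$\beta=0$. A generator of the group of the covering~$\beta \mapsto u$ acts on the central fiber~$X_{1,0}$ by
\[ \sigma \colon (x,y) \mapsto (\zeta x,\zeta^{j(kn+1)}y), \]
where~$\zeta$ is a primitive~$r$-th root of unity. So~$\gamma_\infty$ is identified with the action of~$\sigma^{\pm1}$ on~$H^1(X_{1,0},\Q)$, and in particular~$\gamma_\infty^r=1$.

On~$X_{1,0}$ the function~$y$ has degree~$kn+1$, and the function~$v$ in \eqref{eqn:v} satisfies
\begin{equation} \label{eqn:central}
v^e=-(1+y^{-m}).
\end{equation}
Hence~$v$ has degree~$r/e$. The right side of \eqref{eqn:central} is fixed by~$\sigma$, so~$v$ is fixed by~$\sigma^e$, which has order~$r/e$. The quotient~$X_{1,0}/\langle\sigma^e\rangle$ is therefore the~$v$-line, and~$\sigma^e$ has no nonzero invariants in~$H^1(X_{1,0},\Q)$.
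\end{proof}

\begin{proposition} \label{prop:global}
The following hold.
\begin{enumalph}
\item The orbit~$\Gamma\delta$ spans~$H$.
\item The extension~$\PP^1_\Q \to \Mbar_g$ of~$\theta$ sends~$t=\infty$ to a point outside~$M_g$. In particular,~$\theta$ is nonconstant on~$\Aff^1_\Q$.
\item Suppose that~$\gcd(e,2g)=1$, and let~$\ell$ be a prime. Every endomorphism of~$H \otimes \Q_\ell$ that commutes with a subgroup of finite index in~$\Gamma$ is a scalar.
\end{enumalph}
\end{proposition}

\begin{proof}
Let~$\Gamma_0$ be the normal closure of~$\tau$ in~$\Gamma$. In~$\Gamma/\Gamma_0$ we have~$\gamma_0=\gamma_\infty^{-1}$, so by Proposition \ref{prop:local} this quotient is cyclic of order dividing~$\gcd(r,s)=e$. Thus~$\gamma_\infty^e \in \Gamma_0$. By \eqref{eqn:PL}, a vector orthogonal to~$\Gamma\delta$ is fixed by~$\Gamma_0$. It is then fixed by~$\gamma_\infty^e$, so it is zero. This proves (a).

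By (a) we have~$\delta \neq 0$, so~$\tau$ has infinite order. The stable reduction of the family at~$u_0$ is therefore singular, which is (b).

For (c), consider the graph with vertex set~$\Gamma\delta$ in which two vectors are adjacent when their pairing is nonzero. The spans of its connected components are mutually orthogonal and together span~$H$, so~$H$ is their direct sum. The group~$\Gamma$ permutes the components transitively, so their number divides~$2g$. A transvection in a vertex~$\delta'$ either fixes a given vertex~$\delta''$, or both~$\delta''$ and its image are adjacent to~$\delta'$. Hence~$\Gamma_0$ preserves each component, and the number of components also divides~$e$. The graph is therefore connected.

Let~$\phi$ be an endomorphism as in (c), and let~$\delta' \in \Gamma\delta$. Then~$\phi$ commutes with a nonzero power of the transvection in~$\delta'$, hence with the map~$h \mapsto \langle h,\delta'\rangle\delta'$. So there is a scalar~$a(\delta')$ with
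\[ \phi(\delta')=a(\delta')\delta' \qquad \text{and} \qquad \langle\phi(h),\delta'\rangle=a(\delta')\langle h,\delta'\rangle \quad \text{for all } h. \]
Taking~$h$ to be a vertex adjacent to~$\delta'$ shows that~$a$ takes equal values on adjacent vertices. Thus~$a$ is constant, and~$\phi$ is a scalar by (a).
\end{proof}

\subsection*{Specializing}
We use Serre's extension of Hilbert's irreducibility theorem \cite[\S 10.6]{Serre}. Given a continuous representation of the \'etale fundamental group~$\pi_1(U)$ on a finite free~$\Z_\ell$-module, there is a thin subset of~$U(\Q)$ outside which the Galois group at the point has the same image as~$\pi_1(U)$.

\begin{proposition} \label{prop:end}
If~$\gcd(e,2g)=1$, then~$\End(\Jac(Y_u)_{\Qbar})=\Z$ for all~$u \in U(\Q)$ outside a thin set.
\end{proposition}

\begin{proof}
Apply Serre's theorem to the first~$\ell$-adic cohomology of the family. For~$u$ outside a thin set, the image of Galois on~$H^1(Y_{u,\Qbar},\Q_\ell) \simeq H\otimes\Q_\ell$ contains~$\Gamma$. A geometric endomorphism of~$\Jac(Y_u)$ commutes with an open subgroup of this image, so it acts as a scalar by Proposition \ref{prop:global}(c). As~$\End(\Jac(Y_u)_{\Qbar}) \otimes \Q_\ell$ acts faithfully, the endomorphism ring has rank one.
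\end{proof}

\section{Choosing, approximating, and verifying} \label{sec:verify}

It remains to choose~$(k,m,n)$ for each genus and to find suitable rational points on the line~$L$.

\subsection*{Choosing the parameters}
We use the following triples. In each row~$\gcd(m,n)=1$, formula \eqref{eqn:genus} returns the given~$g$, and~$\gcd(e,2g)=1$.
\begin{equation} \label{eqn:table}
\begin{array}{l|c|c|l}
\text{genus} & (k,m,n) & e & \text{type} \\ \hline
g \geq 2 & (g,2,1) & 1 & \text{hyperelliptic} \\
g \geq 3,\ g \not\equiv 1 \pmod 3 & (2,g,1) & 1 & \text{trigonal} \\
g \geq 3,\ g \equiv 1 \pmod 6 & (1,g,2) & 1 & \text{trigonal} \\
g \geq 3,\ g \equiv 4 \pmod 6 & (1,g+1,2) & 3 & \text{trigonal}
\end{array}
\end{equation}
In the first row the function~$x$ has degree~$m=2$ on~$Y_u$. In the other rows the function~$y$ has degree~$kn+1=3$. Only in the last row is a prime missing from the base of~$L$, and we treat it directly.

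\begin{proposition} \label{prop:three}
In the last row of \eqref{eqn:table}, the curve~$X_{1,0}$ over~$\Q$ has potentially good reduction at~$3$.
\end{proposition}

\begin{proof}
Here~$m \equiv 5 \pmod 6$ and~$v=xy^{-(m-2)/3}$. So the function field of~$X_{1,0}$ is generated by~$v$ and~$y$, and \eqref{eqn:central} becomes~$(-v)^3=1+y^{-m}$. Let~$\omega$ be a primitive cube root of unity and let~$\pi \colonequals \omega-1$. Over~$\Q_3(\omega,\pi^{1/m})$, the substitution~$-v=1+\pi\xi$ and~$1/y=\pi^{3/m}\eta$ gives
\[ \eta^m=\xi(\xi-1)(\xi-1-\omega). \]
This is a cyclic cover of the line of degree prime to~$3$. Its branch points~$0,1,1+\omega,\infty$ have the distinct reductions~$0,1,2,\infty$, so it has good reduction.
\end{proof}

\subsection*{Approximation}

\begin{proposition} \label{prop:approx}
Fix a row of \eqref{eqn:table} and a finite set~$S$ of primes. There are~$t_1 \in \Q$ and~$D \in \Z_{>0}$ such that for every~$t \in t_1+D\Z$ and every prime~$p$, we have~$\theta(t) \in M_g(\Z_p)$ if and only if~$p \notin S$.
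\end{proposition}

\begin{proof}
Let~$\Sigma$ consist of~$S$ and the primes dividing~$e$. For~$p \in \Sigma$, define
\[ \Omega_p \colonequals
\begin{cases}
\{t \in \Q_p : \theta(t) \notin M_g(\Z_p)\} & \text{if } p \in S, \\
\{t \in \Q_p : \theta(t) \in M_g(\Z_p)\} & \text{if } p \notin S.
\end{cases} \]
These sets are open, because~$M_g(\Z_p)$ is open and closed in~$\Mbar_g(\Q_p)$. They are also nonempty. If~$p \in S$, then~$\Omega_p$ contains every~$t$ of sufficiently large~$p$-adic absolute value, by Proposition \ref{prop:global}(b). If~$p \notin S$, then~$p=e=3$, and~$\Omega_3$ contains the point where~$B=0$, by Proposition \ref{prop:three}.

The ring~$\Z[1/p : p \in \Sigma]$ is dense in~$\prod_{p \in \Sigma}\Q_p$. So it contains an element~$t_1$ lying in every~$\Omega_p$, and there is a positive integer~$D$ with~$t_1+D\Z_p \subseteq \Omega_p$ for all~$p \in \Sigma$. Every~$t \in t_1+D\Z$ then has the required property at the primes in~$\Sigma$. For~$p \notin \Sigma$, the point~$t$ belongs to~$L(\Z_p)$, so~$\theta(t) \in M_g(\Z_p)$ by Proposition \ref{prop:line}.
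\end{proof}

\subsection*{Verification}
We can now prove Theorem \ref{thm:main}, which we restate.

\begin{thm}
Let~$g \geq 2$ and let~$S$ be a finite, possibly empty, set of primes.
\begin{enumalph}
\item There is a morphism~$\Aff^1_\Z \to M_g$ whose restriction to~$\Aff^1_\Q$ is nonconstant. In particular,~$M_g(\Z)$ is infinite.
\item If~$A,B \in \Z$ satisfy
\[ \tfrac14(2g+2)^{2g+2}A+(2g+1)^{2g+1}B=1, \]
then the curve~$y^2=Ax^{2g+2}-4B(x+1)$ has genus~$g$ and has potentially good reduction at every prime.
\item There are infinitely many hyperelliptic curves~$Y$ of genus~$g$ over~$\Q$, pairwise nonisomorphic over~$\Qbar$, such that~$Y$ has potentially good reduction at~$p$ if and only if~$p \notin S$, and such that~$\End(\Jac(Y)_{\Qbar})=\Z$.
\item If~$g \geq 3$, then \textup{(c)} also holds with trigonal curves in place of hyperelliptic ones, and these curves satisfy~$\Aut(Y_{\Qbar})=\{1\}$.
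\end{enumalph}
\end{thm}

\begin{proof}
For (a), take the first row of \eqref{eqn:table}. Since~$e=1$, Proposition \ref{prop:line} gives a morphism~$\theta \colon \Aff^1_\Z \to M_g$. By Proposition \ref{prop:global}(b), its restriction to~$\Aff^1_\Q$ is nonconstant and so has finite fibers. Hence~$\theta(\Z)$ is infinite.

For (b), we keep the same row. Then~$r=2g+2$ and~$s=2g+1$, and the hypothesis says that~$cA+dB=1$. In particular~$AB \neq 0$. Choose algebraic integers~$\alpha,\beta$ with~$\alpha^{2g+1}=A$ and~$\beta^{2g+2}=B$. Then~$\Delta(\alpha,\beta)=1$, so by Proposition \ref{prop:smooth}(a) the curve
\[ y^2+x^{g+1}y+\beta x+\alpha=0 \]
has genus~$g$ and everywhere good reduction over~$\Q(\alpha,\beta)$. Completing the square gives~$(2y+x^{g+1})^2=x^{2g+2}-4\beta x-4\alpha$. After we replace~$x$ by~$\alpha x/\beta$, the right side becomes
\[ (\alpha/B)\bigl(Ax^{2g+2}-4B(x+1)\bigr). \]
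So this curve is isomorphic over~$\Qbar$ to the one in (b), as required.

For (c) and (d), take the appropriate row of \eqref{eqn:table} and the progression~$t_1+D\Z$ of Proposition \ref{prop:approx}. Discard the at most two values of~$t$ for which~$u \in \{0,\infty\}$. For each remaining value,~$Y_u$ is a curve of genus~$g$ over~$\Q$ with moduli point~$\theta(t)$, so its reduction is potentially good exactly at the primes outside~$S$. Writing~$t=t_1+DN$, the parameter~$u$ is a nonconstant fractional linear function of~$N$. The integers in a thin set have density zero \cite[\S 9.7]{Serre}. So by Proposition \ref{prop:end}, we have~$\End(\Jac(Y_u)_{\Qbar})=\Z$ for infinitely many~$N$. Since~$\theta$ has finite fibers on~$\Aff^1_\Q$, these curves fall into infinitely many geometric isomorphism classes.

Finally, let~$Y$ be one of the trigonal curves so obtained. The group~$\Aut(Y_{\Qbar})$ acts faithfully on the Jacobian, so it embeds in~$\Z^\times=\{\pm1\}$. An automorphism acting as~$-1$ would have a quotient of genus zero. Then~$Y_{\Qbar}$ would have maps of degrees~$2$ and~$3$ to~$\PP^1$, and it would be birational to a curve of bidegree~$(2,3)$ in~$\PP^1\times\PP^1$. Such a curve has genus at most~$2$. As~$g \geq 3$, the automorphism group is trivial.
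\end{proof}

\begin{remark}
The first curve in \eqref{eqn:examples} comes from part (b) with~$g=2$ and~$(A,B)=(1484,-5539)$. The second is~$Y_u$ for~$(k,m,n)=(2,3,1)$ and~$(i,j)=(0,-1)$. Here~$L$ is the line~$3^{15}A-7^7B=1$, and we take its integral point~$(A,B)=(-276011,-4809046)$.
\end{remark}

\end{document}
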